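# A Short Proof of the Inapproximability of Revenue Maximization with Sharp Demands

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller offers $m$ indivisible items to buyers with sharp demands: buyer $i$ wants exactly $d_i$ items and values item $j$ at $v_iq_j$. Bilò, Flammini and Monaco proved that, for every $\epsilon>0$, the maximum revenue of an envy-free outcome cannot be approximated within $O(m^{1-\epsilon})$ unless $\mathsf P=\mathsf{NP}$. We give a short, self-contained proof by a direct reduction from Partition. It uses four buyers, and all values and qualities lie in $[1,2]$. With one more buyer and two more items, it also yields their lower bound of $2-\epsilon$ for proper instances.

## 1 Introduction

A seller who posts prices must take into account the customers she turns away as well as those she serves. A sale is *envy-free* if, at the posted prices, nobody would rather make a different purchase. This requirement is delicate when demands are *sharp*, that is, when each customer needs a fixed number of items and has no use for fewer. A customer whose order is too large to be filled may then prevent the seller from serving others. We give a simple explanation of why this makes the best revenue hard even to approximate.

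**Related Work.** The algorithmic study of envy-free pricing goes back to Guruswami et al. [3]. Chen, Deng, Goldberg and Zhang [2] considered sharp demands with *related valuations*, in which the worth of an item is its quality times the buyer's value. They solved the problem in polynomial time for bounded demands and proved it NP-hard in general, already with three buyers. They also showed that an optimal solution may *overprice* an item, charging more than it is worth to the buyer who receives it.

Bilò, Flammini and Monaco [1, Theorem 1] strengthened NP-hardness to inapproximability within $O(m^{1-\epsilon})$, and gave an $m$-approximation algorithm. For a subclass of instances, called *proper*, they showed that the best achievable ratio is $2$. Their proof of the first bound relies on a constrained variant of Partition, on the monotonicity of envy-free allocations, and on a general pricing scheme for monotone allocations. These tools are applied to a market with five buyers and four groups of items. We are not aware of another proof of that bound.

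**Our Contribution.** We reprove Theorem 1 of [1] without any of those three tools. The result is slightly stronger, since four buyers suffice and all values and qualities lie in $[1,2]$.

Each number of a Partition instance becomes the amount by which the quality of an item falls short of $2$. Items of quality $2$ then act as zeros, so the cardinality of a solution does not matter. Prices follow the single rule $2q_j-1$. We choose the values so that, at these prices, three of the buyers break even exactly on the bundles that solve the instance. Both directions of the reduction follow from one identity expressing this fact. As a by-product, we recover the lower bound for proper instances [1, Theorem 4].

The overall plan is due to [1]: a buyer with a large demand carries the revenue, and a top buyer crowds out two others, whose envy bounds a subset sum from both sides. So is the idea of reaching proper instances by adding a high-value buyer and some high-quality items. Unlike the pricing scheme of [1], our prices use overpricing. Prices that are affine in the quality and leave the top buyer indifferent appear in the overpricing example of [2]. Our buyers 1, 3 and 4 are also close in spirit to the three-buyer reduction of that paper, and we claim no novelty for limiting overpricing through a low-value loser.

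## 2 Model and Preliminaries

Let $[k]=\{1,\dots,k\}$. An instance of the *Revenue Maximization Problem with Sharp Multi-Demands* (RMPSD) consists of items $j\in[m]$ with *qualities* $q_j>0$, and buyers $i$ with *values* $v_i>0$ and integer *demands* $d_i\ge1$. For a vector $x$ indexed by items, we write $x(T)=\sum_{j\in T}x_j$.

An *outcome* $(\mathbf X,\mathbf p)$ specifies prices $p_j\in(0,\infty]$ and pairwise disjoint bundles $X_i\subseteq[m]$ with $|X_i|\in\{0,d_i\}$. Buyer $i$ *wins* if $X_i\ne\emptyset$ and *loses* otherwise. Her utility is $u_{ij}=v_iq_j-p_j$ for an item $j$, and $u_i(T)=\sum_{j\in T}u_{ij}$ for a set $T$.

**Definition 1.** An outcome is *envy-free* if every buyer $i$ has $u_i(X_i)\ge0$ and $u_i(X_i)\ge u_i(T)$ for all sets $T$ of $d_i$ items.

The goal is to find an envy-free outcome maximizing the *revenue* $\sum_ip(X_i)$. We need two elementary observations, both found in [1,2].

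**Lemma 1.** *In an envy-free outcome:*

*(a) if $j\in X_i$ and $j'\notin X_i$, then $u_{ij}\ge u_{ij'}$;*

*(b) if buyer $\ell$ wins, $v_i>v_\ell$ and $d_i\le d_\ell$, then buyer $i$ wins.*

*Proof.* (a) Otherwise $i$ gains by exchanging $j$ for $j'$.

(b) We have $u_i(X_\ell)>u_\ell(X_\ell)\ge0$. So the $d_i$ items of $X_\ell$ that $i$ likes best give her positive total utility, and she cannot be a loser. ∎

## 3 Results for Generic Instances

We reduce from Partition, which is NP-complete [4]. After rescaling, an instance $I$ consists of positive rationals $a_1,\dots,a_k$ with sum $2$. It is *positive* if $a(J)=1$ for some $J\subseteq[k]$, and *negative* otherwise. We may assume that every $a_j\le1$, since otherwise $I$ is plainly negative. In particular, $k\ge2$.

Given an integer $m\ge3k$, we build an instance $I'$ of the RMPSD with $m$ items. Put $a_j=0$ for $k<j\le m$, and give each item $j\in[m]$ the quality
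$$q_j=2-a_j.$$
There are four buyers, with demands
$$d_1=k,\qquad d_2=m-k+1,\qquad d_3=m-2k+1,\qquad d_4=k.$$
Thus $d_4<d_3<d_2=d_1+d_3$. The values are $v_1=2$ and, for $i\in\{2,3,4\}$,
$$v_i=2-w_i,\qquad\text{where}\quad w_i=\frac{d_i}{Q_i}\quad\text{and}\quad Q_i=2d_i-1.$$
Note that $1\le v_i<3/2$ for $i\ge2$.

For any prices, let $e_j=(2q_j-1)-p_j=u_{1j}-1$ be the *discount* of item $j$ from the reference price $2q_j-1$. For every $i\in\{2,3,4\}$ and every set $T$ of $d_i$ items,
$$u_i(T)=e(T)+d_i-w_i\bigl(2d_i-a(T)\bigr)=e(T)-w_i\bigl(1-a(T)\bigr).\tag{1}$$

We show that the optimal revenue of $I'$ exceeds $2m$ if $I$ is positive, and is at most $8k$ if $I$ is negative.

**Lemma 2.** *If $I$ is positive, then $I'$ has an envy-free outcome of revenue $3(m-k)+1>2m$.*

*Proof.* Let $J\subseteq[k]$ satisfy $a(J)=1$. Since $J$ is nonempty and there are $m-k=d_2-1$ items of quality $2$, we can pad $J$ with such items to a set $S$ of size $d_2$. Split $S$ into $X_3\supseteq J$ of size $d_3$ and $X_1$ of size $d_1$. Buyers 2 and 4 lose. Set $p_j=2q_j-1\geq 1$ on $S$ and $p_j=\infty$ elsewhere.

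Only subsets of $S$ can be envied. Buyer 1 has utility $1$ for every item of $S$, so she is satisfied. Every $T\subseteq S$ has $e(T)=0$ and $a(T)\le1$. By (1), no buyer $i\ge2$ has positive utility for a set of $d_i$ items, and $u_3(X_3)=0$. Hence the outcome is envy-free. Its revenue is $2q(S)-d_2=3d_2-2=3(m-k)+1$. ∎

**Lemma 3.** *If $I$ is negative, then every envy-free outcome of $I'$ has revenue at most $8k$.*

*Proof.* By Lemma 1(b), buyer 1 wins whenever anybody does. Hence buyer 2 loses, because $d_1+d_2>m$. If buyer 3 also loses, then at most $2k$ items are sold. Each is worth at most $4$ to its buyer, so the revenue is at most $8k$.

Suppose then that buyer 3 wins. Buyer 1 wins too, and buyer 4 loses because $d_1+d_3+d_4>m$. Let $s=1-a(X_3)$. We show that $s=0$, which is a contradiction because $X_3\cap[k]$ then solves $I$.

Choose $T\subset X_3$ of size $k=d_4$ containing $X_3\cap[k]$, so that $a(T)=a(X_3)\le a(X_1\cup X_3)$. Envy-freeness gives $u_2(X_1\cup X_3)\le0$, $u_3(X_3)\ge0$ and $u_4(T)\le0$. By (1),
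$$e(X_1\cup X_3)\le w_2s,\qquad e(X_3)\ge w_3s,\qquad e(T)\le w_4s.$$
Using $w_i-w_\ell=-(d_i-d_\ell)/(Q_iQ_\ell)$, we obtain three bounds on average discounts:
$$\frac{e(X_1)}{d_2-d_3}\le-\frac{s}{Q_2Q_3},\qquad
\frac{e(X_3)}{d_3}\ge\frac{s}{Q_3},\qquad
\frac{e(X_3\setminus T)}{d_3-d_4}\ge-\frac{s}{Q_3Q_4}.$$
By Lemma 1(a) for buyer 1, every discount in $X_1$ is at least every discount in $X_3$. So the first average is at least each of the other two, and therefore
$$-\frac{s}{Q_2}\ge s\qquad\text{and}\qquad-\frac{s}{Q_2}\ge-\frac{s}{Q_4}.$$
The first inequality gives $s\le0$. The second gives $s\ge0$, since $Q_2>Q_4$. ∎

The main theorem follows by choosing $m$.

**Theorem 1.** *Let $\epsilon>0$. Unless $\mathsf P=\mathsf{NP}$, no polynomial-time algorithm approximates the RMPSD within $O(m^{1-\epsilon})$, even with four buyers and all values and qualities in $[1,2]$.*

*Proof.* Suppose such an algorithm exists, and fix a positive integer $C$ such that its ratio is at most $Cm^{1-\epsilon}$ for all $m\ge C$. Given $I$, build $I'$ with $m=(4Ck)^{\lceil1/\epsilon\rceil}$, which takes polynomial time. If $I$ is positive, then by Lemma 2 the algorithm obtains revenue greater than $2m^{\epsilon}/C\ge8k$. If $I$ is negative, then by Lemma 3 it obtains at most $8k$. This decides Partition. ∎

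The exponent is optimal, by the algorithm of [1, Theorem 2]. That algorithm chooses a buyer $i$ and a set $T$ of $d_i$ items maximizing $\rho=v_iq(T)/d_i$, sells $T$ to $i$ at $\rho$ per item, and prices all other items at $\infty$. This outcome is envy-free and earns at least $\rho$, while no envy-free outcome earns more than $m\rho$.

## 4 Results for Proper Instances

Buyer 2 of $I'$ can never win, because the supply does not cover both her and buyer 1. The following notion from [1] excludes this situation.

**Definition 2.** An instance is *proper* if, for every buyer $i$, the number of items is at least $d_i+\sum_{\ell:\,v_\ell>v_i,\ d_\ell\le d_i}d_\ell$.

Proper instances admit a $2$-approximation [1, Theorem 3]. The matching lower bound follows from our construction.

**Theorem 2.** *Let $0<\epsilon\le1$. Unless $\mathsf P=\mathsf{NP}$, no polynomial-time algorithm approximates the RMPSD within $2-\epsilon$ on proper instances, even with five buyers.*

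*Proof.* Let $R=\lceil6k/\epsilon\rceil$ and build $I'$ with $m=R^2$. Add two *premium* items of quality $R$, and a buyer 0 with $v_0=3R$ and $d_0=1$. For buyers $0,\dots,4$, the quantities in Definition 2 are
$$1,\qquad k+1,\qquad m+2,\qquad m-k+2,\qquad 2k+1.$$
There are $m+2$ items, so the new instance is proper.

**Case (1): $I$ is positive.** Extend the outcome of Lemma 2 by selling one premium item to buyer 0 at price $3R(R-2)+3$, and pricing the other at $\infty$. Buyer 0 has utility $6R-3$, while any other sold item would give her $(3R-2)q_j+1\le6R-3$.

For a buyer $i\ge1$, the sold premium item has utility
$$2v_i-3-(3R-v_i)(R-2)\le2v_i-3.$$
Each of the $d_2\ge d_i$ other sold items has utility $1-(2-v_i)q_j\ge2v_i-3$. So the premium item does not improve her best bundle, and the outcome is envy-free. Its revenue is
$$6R^2-6R-3k+4>6R^2-7R.$$

**Case (2): $I$ is negative.** We claim that every envy-free outcome has revenue at most $3R^2+7kR$.

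Suppose first that no buyer $i\ge1$ receives a premium item. Deleting buyer 0 and the premium items leaves an envy-free outcome of $I'$. By Lemma 3, buyers $1,\dots,4$ pay at most $8k$ in total. Buyer 0 pays at most $3R^2$, so the claim holds.

Suppose instead that a buyer $i\ge1$ receives a premium item $j$. By Lemma 1(b), buyer 1 wins, and she pays at most $2kR$. Some $j'\in X_1$ satisfies $u_{ij}\ge u_{ij'}$: take $j'=j$ if $i=1$, and apply Lemma 1(a) otherwise. Hence
$$p_j\le p_{j'}+2R\le3kR.$$
Since $j$ has maximum quality, buyer 0 pays at most $p_j$, again by Lemma 1(a). Buyers 2, 3 and 4 have values below $3/2$, so together they pay at most $\frac32(2m+2R)=3R^2+3R$. The revenue is at most $3R^2+(5k+3)R$, which proves the claim.

Finally, $3\epsilon R\ge18k\ge14k+7$ gives
$$6R^2-7R\ge(2-\epsilon)(3R^2+7kR).$$
A $(2-\epsilon)$-approximation would therefore distinguish the two cases and decide Partition in polynomial time. ∎
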